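\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GV}{\mathrm{GV}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Eu}{Eu}

\title[QK and GV on the quintic: a direct proof]{Quantum $K$-invariants and Gopakumar--Vafa invariants of the quintic threefold: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

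\begin{abstract}
We give a short proof of the theorem of Chou and Lee, conjectured by Jockers--Mayr and Garoufalidis--Scheidegger, which expresses the small $K$-theoretic $J$-function of the quintic threefold through Gopakumar--Vafa invariants. Kawasaki's formula on the moduli of maps to $\PP^4$ reduces the theorem to an intersection number on $\PP^1\times\PP^1$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Two integral curve counts on the quintic threefold}
Rational curves on a smooth quintic $X\subset\PP^4$ can be counted by integers in two ways. The \emph{Gopakumar--Vafa invariants} \cite{GV} are extracted from the Gromov--Witten invariants by a multiple cover formula, and their integrality is a theorem \cite{IP}. The \emph{quantum $K$-invariants} \cite{Givental, Lee} are Euler characteristics of sheaves on moduli of stable maps. A.~Givental and V.~Tonita \cite{GT} showed that in genus zero they too are determined by Gromov--Witten theory, through an elaborate recursion. H.~Jockers and P.~Mayr \cite{JM}, and S.~Garoufalidis and E.~Scheidegger \cite{GS}, predicted that for the quintic the outcome is an explicit \emph{linear} expression in the Gopakumar--Vafa invariants (Theorem~\ref{t:main}).

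Y.-C.~Chou and Y.-P.~Lee have proved this formula twice. Their first proof \cite{CL1} combines a virtual Kawasaki--Riemann--Roch formula with the $K$-theoretic $I$-function of $X$ and Givental's reconstruction theorem. The second \cite{CL2} checks the adelic characterization of \cite{GT} at each root of unity. It covers all Calabi--Yau threefolds and certain nonzero inputs of the $J$-function, extensions which we do not consider. Both proofs pass through fake quantum $K$-theory and through Gromov--Witten invariants of the orbifolds $X\times B\mu_r$, twisted by three types of characteristic classes.

Chou and Lee also explain the formula heuristically \cite{CL2, CL3}: it would follow from a computation on the resolved conifold if all rational curves on $X$ could be treated as isolated $(-1,-1)$-curves. For unpointed invariants in Morava $K$-theory, G.~Yan \cite{Yan} has carried out a reduction of this kind by means of the symplectic cluster decomposition of \cite{IP}.

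The proof given here needs none of these theories. Apart from basic facts about stable maps to projective space, it uses two results: the description of the virtual classes of $X$ as Euler classes, and Kawasaki's original formula for smooth orbifolds.

\subsection{Contents of the paper}
The theorem is stated in Section~\ref{s:1}, and the two results just mentioned are recalled in Section~\ref{s:2}. The proof is in Section~\ref{s:3}. Its main point is the following. The invariant $\GW_d$ is the degree of an Euler class on the connected orbifold $\M_{0,0}(\PP^4,d)$, so this class is $\GW_d$ times the class of a general point. Each term of Kawasaki's formula contains such an Euler class as a factor, pulled back along the map that divides a stable map by its symmetry. The whole formula is therefore reduced to covers of one smooth rational curve in $\PP^4$ of each degree. This curve need not lie on $X$. The computations for these covers are collected in Section~\ref{s:4}.

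Several ideas in Section~\ref{s:4} are taken from \cite[\S\S7--8]{GT}: sorting symmetries by their eigenvalue on the cotangent line, marking the second fixed point, passing to the quotient curve, and obtaining Adams operations from cyclically permuted ``legs''. Our two kinds of strata correspond to the two kinds of terms that survive in \cite[\S4]{CL1}, where the legs are also handled by induction on the degree.

\section{GW, GV, QK and the JMGS formula} \label{s:1}

\subsection{The invariants}
Let $X\subset\PP^4$ be a smooth complex quintic and $H$ the hyperplane class. For $d\ge1$ let $\GW_d$ be the degree of $[\M_{0,0}(X,d)]^{\vir}$. As in \cite{CL1}, the numbers $\GV_d$ are defined by
\begin{equation} \label{e:GV}
 \GW_M=\sum_{dj=M}\frac{\GV_d}{j^3}.
\end{equation}
Put $P=\OO(-1)$. The rational topological $K$-ring $K^0(X)=\QQ[P]/(1-P)^4$ has the basis $\Phi_i=(1-P)^i$, $0\le i\le 3$. The dual basis for the pairing $\chi(X,E\otimes F)$ is given by
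\begin{equation} \label{e:dual}
 5\Phi^0=\Phi_3,\quad 5\Phi^1=\Phi_2+\Phi_3,\quad 5\Phi^2=\Phi_1+\Phi_2,\quad 5\Phi^3=\Phi_0+\Phi_1-\Phi_3 .
\end{equation}
With $L$ the cotangent line bundle at the marked point, the one-pointed quantum $K$-invariants and the small $J$-function are
\[
\begin{split}
 \langle E\,L^m\rangle_M&:=\chi\big(\M_{0,1}(X,M),\ \ev^*E\otimes L^m\otimes\OO^{\vir}\big),\\
 J^K(0)&:=(1-q)+\sum_{i=0}^3\sum_{M\ge1}\Phi_i\,\Big\langle\frac{\Phi^i}{1-qL}\Big\rangle_M Q^M ,
\end{split}
\]
where $1/(1-qL)=\sum_{m\ge0}q^mL^m$.

\subsection{The JMGS formula}

\begin{theorem}[{Chou--Lee \cite{CL1}, conjectured in \cite{JM, GS}}] \label{t:main}
\[
 \frac{J^K(0)}{1-q}=1+\sum_{d,r\ge1}\Big((1-P)^2a(d,r,q^r)+(1-P)^3b(d,r,q^r)\Big)\GV_d\,Q^{dr},
\]
where
\[
\begin{split}
 5a(d,r,q)&=\frac{d(r-1)}{1-q}+\frac{d}{(1-q)^2},\\
 5b(d,r,q)&=\frac{rd+r^2-d-1}{1-q}+\frac{d+3}{(1-q)^2}-\frac{2}{(1-q)^3}.
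\end{split}
\]
\end{theorem}

We shall prove it coefficient by coefficient, in the following form.

\begin{theorem} \label{t:coeff}
Let $E\in\QQ[P]$ have $\ch E=\alpha+\beta H+\cdots$. For $M\ge1$ and $m\ge0$,
\begin{equation} \label{e:coeff}
 \big\langle E\,(1+L+\dots+L^m)\big\rangle_M=\sum_{\substack{dr=M\\ rk=m}}\GV_d\,(r+k)\big((r-k)\alpha+d\beta\big),
\end{equation}
where the sum is over integers $d,r\ge1$ and $k\ge0$.
\end{theorem}

\begin{proof}[Theorem~\ref{t:coeff} implies Theorem~\ref{t:main}]
For $E=\Phi^i$, the left side of \eqref{e:coeff} is the coefficient of $\Phi_iq^mQ^M$ in $J^K(0)/(1-q)$. By \eqref{e:dual}, the classes $5\Phi^0,\dots,5\Phi^3$ have $(\alpha,\beta)=(0,0)$, $(0,0)$, $(0,1)$, $(1,1)$. It remains to observe that
\[
 5a(d,r,q)=\sum_{k\ge0}(r+k)\,d\,q^k,\qquad 5b(d,r,q)=\sum_{k\ge0}(r+k)(r-k+d)\,q^k. \qedhere
\]
\end{proof}

\section{Review of Euler classes and Kawasaki's formula} \label{s:2}

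\subsection{Stable maps to projective space}
The stack $\M_{0,k}(\PP^N,d)$ is a smooth, proper, connected Deligne--Mumford stack \cite{FP}. We always write $\pi$ for the universal curve and $f$ for the universal map. In $K$-theory the tangent bundle is
\begin{equation} \label{e:tangent}
 T=D+\pi_*f^*T_{\PP^N},\qquad D:=-R\pi_*\big(\Omega_\pi(x_1+\dots+x_k)^\vee\big),
\end{equation}
where $\vee$ is the derived dual. Thus $D$ is the space of deformations minus the space of infinitesimal automorphisms of the pointed source curve.

For $N=4$ let $V:=\pi_*f^*\OO(5)$, a vector bundle of rank $5d+1$. The equation of $X$ gives a section of $V$ with zero locus $\M_{0,k}(X,d)$. The virtual fundamental class pushes forward to the Euler class $\Eu(V)$ \cite{Kontsevich, KKP}. The virtual structure sheaf pushes forward to $\lambda_{-1}V^\vee=\sum_i(-1)^i\Lambda^iV^\vee$, by the functoriality property in \cite[\S2.4]{Lee}; see also \cite[\S6]{Tonita}. In particular,
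\begin{align}
 \GW_d&=\int_{\M_{0,0}(\PP^4,d)}\Eu(V), \label{e:euler}\\
 \langle E\,L^m\rangle_M&=\chi\big(\M_{0,1}(\PP^4,M),\ \ev^*E\otimes L^m\otimes\lambda_{-1}V^\vee\big). \label{e:Keuler}
\end{align}
Note that $\dim\M_{0,0}(\PP^4,d)=5d+1$.

\subsection{Kawasaki's formula}
Let $\mathcal M$ be a smooth proper Deligne--Mumford stack with projective coarse space. Its inertia stack $I\mathcal M$ parametrizes points of $\mathcal M$ together with an automorphism $g$. A vector bundle $F$ on $I\mathcal M$ splits into eigenbundles of $g$, and $F^g$ denotes the invariant one. The stack $I\mathcal M$ is smooth, with tangent bundle $T_{\mathcal M}^g$. If $F$ has Chern roots $z_i$ with eigenvalues $\lambda_i$, put
\[
 \Ch F:=\sum_i\lambda_ie^{z_i},\qquad
 \Td F:=\prod_{\lambda_i=1}\frac{z_i}{1-e^{-z_i}}\ \prod_{\lambda_i\ne1}\frac{1}{1-\lambda_i^{-1}e^{-z_i}},
\]
and extend $\Ch$ additively and $\Td$ multiplicatively to $K$-theory. Kawasaki's formula \cite{Kawasaki} (see \cite{Toen, Edidin} for algebraic proofs) states that
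\begin{equation} \label{e:kawasaki}
 \chi(\mathcal M,F)=\int_{I\mathcal M}\Ch(F)\,\Td(T_{\mathcal M}).
\end{equation}
All integrals are taken over stacks, so a point with automorphism group $A$ counts $1/|A|$. Directly from the definitions,
\begin{equation} \label{e:koszul}
 \Ch(\lambda_{-1}F^\vee)=\prod_i(1-\lambda_i^{-1}e^{-z_i})=\Eu(F^g)\,\Td(-F).
\end{equation}

\section{Proof of the formula} \label{s:3}

\subsection{Outline of the proof}
There are three steps.

\medskip\noindent\textbf{(1)}.
The left side of \eqref{e:coeff} is a linear combination of the $\GW_d$, whose coefficients $c_n$ are integrals over spaces of covers of $\PP^1$ (Proposition~\ref{p:reduction}).

\medskip\noindent\textbf{(2)}.
We find $c_n$ as a function of $m$, up to one undetermined linear form in $(\alpha,\beta)$ for each degree (Proposition~\ref{p:local}). The computations are postponed to Section~\ref{s:4}.

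\medskip\noindent\textbf{(3)}.
For $m=-1$ the sum $1+L+\dots+L^m$ is empty, hence zero. This fixes the undetermined forms.

\subsection{Reduction to covers of one smooth curve}
A point of $I\M_{0,1}(\PP^N,n)$ is a stable map $(C,x,f)$ with an automorphism $g$. Write $C/g$ for the quotient of $C$ by the finite group generated by $g$. It is a nodal curve of genus zero, and $f$ descends to $\bar f\colon C/g\to\PP^N$. In characteristic zero such quotients are flat and commute with base change, so the construction works in families. For a vector bundle $F$ on $\PP^N$ we have
\begin{equation} \label{e:invariants}
 H^0(C,f^*F)^g=H^0(C/g,\bar f^*F),
\end{equation}
and the right side does not change when $\bar f$ is stabilized.

Define the open and closed substack
\[
 Y_n:=\{\deg\bar f=1\}\ \subset\ I\M_{0,1}(\PP^1,n).
\]
By \eqref{e:invariants}, the invariant part of $\pi_*f^*T_{\PP^1}$ on $Y_n$ is the trivial bundle with fibre $H^0(\PP^1,T_{\PP^1})$. Hence \eqref{e:tangent} gives
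\begin{equation} \label{e:TY}
 T_{Y_n}=D^g+3 .
\end{equation}
Let $h\in H^2(Y_n)$ be the pullback of the point class under $\ev$. For $m\ge-1$ put
\begin{equation} \label{e:cn}
 c_n(m;\alpha,\beta):=\int_{Y_n}(\alpha+\beta h)\,\Ch(1+L+\dots+L^m)\,\Td(D+3).
\end{equation}

\begin{proposition} \label{p:reduction}
With $E$ as in Theorem~\ref{t:coeff},
\begin{equation} \label{e:reduction}
 \big\langle E\,(1+L+\dots+L^m)\big\rangle_M=\sum_{dn=M}\GW_d\;c_n(m;\alpha,d\beta).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal M=\M_{0,1}(\PP^4,M)$. By \eqref{e:Keuler}, \eqref{e:kawasaki} and \eqref{e:koszul}, the left side equals
\begin{equation} \label{e:integral}
 \int_{I\mathcal M}\Eu(V^g)\ \ev^*(\ch E)\,\Ch(1+L+\dots+L^m)\,\Td(T_{\mathcal M}-V).
\end{equation}
Sending $(C,x,f,g)$ to the stabilization of the unpointed map $\bar f$ defines a morphism
\[
 \rho\colon I\mathcal M\longrightarrow\bigsqcup_{1\le d\le M}\M_{0,0}(\PP^4,d),
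\]
and $V^g=\rho^*V$ by \eqref{e:invariants}.

Fix $d$ and choose a general point of $\M_{0,0}(\PP^4,d)$. It is an embedding $\iota\colon\PP^1\to\PP^4$, it has no automorphisms, and $\rho$ is smooth over it by generic smoothness. Since $\M_{0,0}(\PP^4,d)$ is connected, \eqref{e:euler} says that $\Eu(V)$ is $\GW_d$ times the class of this point. So the part of \eqref{e:integral} lying over $\M_{0,0}(\PP^4,d)$ is $\GW_d$ times the integral of the remaining factors over $\rho^{-1}(\iota)$.

A point $(C,x,f,g)$ lies in $\rho^{-1}(\iota)$ exactly when $f$ factors through $\iota$ and the induced map $C/g\to\PP^1$ has degree one. The fibre is therefore empty unless $M=dn$ for an integer $n$. In that case it equals $Y_n$, because both are smooth closed substacks of $I\mathcal M$ with the same points.

The class $\iota^*(T_{\PP^4}-\OO(5))$ has rank $3$ and degree $0$, so it equals $3$ in $K^0(\PP^1)$. Thus on $Y_n$ we have
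\[
 T_{\mathcal M}-V=D+R\pi_*f^*\big(T_{\PP^4}-\OO(5)\big)=D+3,\qquad \ev^*(\ch E)=\alpha+d\beta h,
\]
and the integral over the fibre is $c_n(m;\alpha,d\beta)$.
\end{proof}

\subsection{The dependence on $m$}
Let $\sigma_r(m):=\sum\zeta^m$, summed over the primitive $r$-th roots of unity $\zeta$. Then $\sigma_1=1$, and $\sum_{r|n}\sigma_r(m)$ equals $n$ if $n\mid m$ and $0$ otherwise. The following is proved in Section~\ref{s:4}.

\begin{proposition} \label{p:local}
There are linear forms $u_1,u_2,\dots$ in two variables such that, for all $n\ge1$ and $m\ge-1$,
\[
 c_n(m;\alpha,\beta)=\sum_{r|n}\sigma_r(m)\,u_{n/r}(r\alpha,\beta)+\sigma_n(m)\,\frac{m(n\beta-m\alpha)}{n^3}.
\]
\end{proposition}

We also record the identity
\begin{equation} \label{e:poly}
 \frac1n(n+k)\big((n-k)\alpha+\beta\big)=n\alpha+\beta+\frac{m(n\beta-m\alpha)}{n^3},\qquad k=\frac mn .
\end{equation}

\subsection{Conclusion of the proof}

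\begin{proof}[Proof of Theorem~\ref{t:coeff}]
For $m\ge-1$ and $\alpha,\beta\in\QQ$, let $N_M(m)$ denote the right side of \eqref{e:reduction}. By Proposition~\ref{p:local},
\begin{equation} \label{e:shape}
 N_M(m)=\sum_{r|M}\sigma_r(m)\Big(U_{M/r}(r\alpha,\beta)+\GW_{M/r}\,\frac{m(M\beta-m\alpha)}{r^3}\Big),
\end{equation}
where $U_M(\alpha,\beta):=\sum_{dn=M}\GW_d\,u_n(\alpha,d\beta)$. By \eqref{e:poly}, the right side of \eqref{e:coeff} is
\[
 \widetilde N_M(m):=\sum_{dn=M}\GV_d\sum_{r|n}\sigma_r(m)\Big(n\alpha+d\beta+\frac{m(M\beta-m\alpha)}{n^3}\Big).
\]
Substitute $n=rj$ and apply \eqref{e:GV}. This shows that $\widetilde N_M(m)$ also has the form \eqref{e:shape}, with $U_M$ replaced by $\widetilde U_M(\alpha,\beta):=\sum_{dj=M}\GV_d\,(j\alpha+d\beta)$. Hence
\begin{equation} \label{e:difference}
 N_M(m)-\widetilde N_M(m)=\sum_{r|M}\sigma_r(m)\,\big(U_{M/r}-\widetilde U_{M/r}\big)(r\alpha,\beta).
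\end{equation}

Now take $m=-1$.\footnote{This amounts to the residue theorem for $J^K(0)\,dq/(1-q)$. The idea of deriving a recursion from that residue theorem appears in commented-out lines of the source file of \cite{CL1}.} We have $N_M(-1)=0$ because the sum in \eqref{e:cn} is empty. In $\widetilde N_M(-1)$ only $n=1$ can contribute, and its term is $\GV_M\big(\alpha+M\beta-(M\beta+\alpha)\big)=0$. So the right side of \eqref{e:difference} vanishes at $m=-1$, for all $\alpha$ and $\beta$. Its term with $r=1$ is $(U_M-\widetilde U_M)(\alpha,\beta)$, and induction on $M$ gives $U_M=\widetilde U_M$ for all $M$. By \eqref{e:difference}, $N_M(m)=\widetilde N_M(m)$ for all $m$.
\end{proof}

\section{Computations on Kawasaki's strata} \label{s:4}

In this section we prove Proposition~\ref{p:local}. Let $Y_n(\zeta)\subset Y_n$ be the open and closed substack on which $g$ acts on $L$ by $\zeta$, and let $r$ be the order of $\zeta$. Given a point of $Y_n(\zeta)$, let $C_0$ be the irreducible component of $C$ through $x$. The connected components of $\overline{C\setminus C_0}$ will be called \emph{legs}.

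\begin{lemma} \label{l:points}
Every point of $Y_n(\zeta)$ is of one of the following types.
\begin{enumerate}
\item[(a)] $C=C_0$, $r=n$, and $f$ is the quotient map by $g$.
\item[(b)] $r>1$, $r\mid n$, and $C_0$ is contracted by $f$. There are $r$ legs, permuted cyclically by $g$. Each leg, marked at its point of attachment and equipped with $g^r$, is a point of $Y_{n/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism $g$ acts on $C_0$ as a rotation of order $r$. Since $\deg\bar f=1$, the non-contracted components of $C$ form a single $g$-orbit. By stability, every leg contains such a component. So if $C_0$ is not contracted, there are no legs and we are in case (a). If $C_0$ is contracted, the legs form a single orbit, and stability requires at least two of them. An orbit of the rotation with more than one point has exactly $r$ points. Finally, $C/g$ is the union of the contracted curve $C_0/g$ and the quotient of one leg by $g^r$, so the latter has degree one.
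\end{proof}

Suppose from now on that $n>1$. By Lemma~\ref{l:points}, $Y_n(\zeta)$ is empty unless $r>1$ and $r\mid n$. Moreover $g$ has exactly one fixed point $y\neq x$ on $C$. It lies on $C_0$, it is a smooth point of $C$, and $g$ acts nontrivially on its tangent line. Hence $y$ is a section of the universal curve. Let $D_{x,y}$ be the class $D$ of \eqref{e:tangent} for the two-pointed curve $(C,x,y)$, and put
\[
 W:=D_{x,y}+1=R\pi_*\big(1-\Omega_\pi(x+y)^\vee\big).
\]

\begin{lemma} \label{l:W}
In the $K$-theory of $Y_n$ we have
\[
 D=W-1-L,\qquad W^g=T_{Y_n}-2,\qquad W\otimes L=W .
\]
\end{lemma}

\begin{proof}
The line bundle $\OO(y-x)$ has degree zero on each component of each fibre of $\pi$, so it is pulled back from $Y_n$. Restricting to $x$ shows that it is $\pi^*L$. Restricting to $y$ then shows that the tangent line at $y$ is $L$. Hence $D_{x,y}=D+L$, which is the first equality. The second follows from \eqref{e:TY}, as $L^g=0$.

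Residues trivialize $\Omega_\pi(x+y)$ along $x$ and $y$, so the class $1-\Omega_\pi(x+y)^\vee$ restricts to zero on both sections. It is therefore unchanged under multiplication by $\OO(-x)=1-\OO_x$ and by $\OO(-y)=1-\OO_y$, and hence by their ratio $\pi^*L$. The projection formula gives the third equality.
\end{proof}

Since $\zeta\neq1$, we obtain $\Td(D+3)=\Ch(1-L^{-1})\Td(W)$, and the sum in \eqref{e:cn} telescopes:
\begin{equation} \label{e:telescope}
 c_n(m;\alpha,\beta)=u_n(\alpha,\beta)+\sum_{\zeta^n=1,\ \zeta\ne1}I_n(\zeta),
\end{equation}
where we define
\[
\begin{split}
 u_n(\alpha,\beta)&:=-\int_{Y_n}(\alpha+\beta h)\,\Ch(L^{-1})\,\Td(W),\\
 I_n(\zeta)&:=\int_{Y_n(\zeta)}(\alpha+\beta h)\,\Ch(L^{m})\,\Td(W).
\end{split}
\]
The next two lemmas compute $I_n(\zeta)$. Both use the identity
\begin{equation} \label{e:cyclotomic}
 \prod_{\xi^r=\lambda}(1-\xi^{-1}e^{-z})=1-\lambda^{-1}e^{-rz}.
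\end{equation}

\begin{lemma} \label{l:surface}
If $r=n$, then $\displaystyle I_n(\zeta)=\zeta^m\Big(n\alpha+\beta+\frac{m(n\beta-m\alpha)}{n^3}\Big)$.
\end{lemma}

\begin{proof}
The quotient $(C/g,x,y,\bar f)$ is a stable map of degree one, so it defines a morphism
\[
 Y_n(\zeta)\longrightarrow S:=\M_{0,2}(\PP^1,1)=\PP^1\times\PP^1 .
\]
By Lemma~\ref{l:points} there is exactly one point over each $(p_1,p_2)\in S$. If $p_1\ne p_2$, it is the cyclic cover branched at $p_1$ and $p_2$. If $p_1=p_2$, it is of type (b), and its legs are $n$ copies of $(\PP^1,p_1)$. In both cases the automorphism group is generated by $g$ and has order $n$. So the smooth stack $Y_n(\zeta)$ is a $\mu_n$-gerbe over its coarse space, which maps bijectively, hence isomorphically, onto $S$. Consequently $T_{Y_n(\zeta)}=T_S$ and $\int_{Y_n(\zeta)}=\frac1n\int_S$.

Let $h_1=h$ and $h_2$ be the point classes of the two factors, and $\Delta=h_1+h_2$ the class of the diagonal. The bundle $L^n$ is the cotangent line of $C/g$ at $x$. On $S$ this is $\ev_1^*\omega_{\PP^1}\otimes\OO(\Delta)$, by the usual comparison of cotangent lines under forgetting $y$. Thus
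\[
 c_1(L)=\frac{h_2-h_1}{n},\qquad \Delta\cdot c_1(L)=0 .
\]
The eigenvalues of $g$ are powers of $\zeta$. By Lemma~\ref{l:W}, the part of $W$ with eigenvalue $\zeta^j$ is $W^g\otimes L^j=(T_S-2)\otimes L^j$. For every $j$ its Chern character is $2\Delta=e^{\Delta}-e^{-\Delta}$. So \eqref{e:cyclotomic} gives
\[
 \Td(W)=\frac{\Delta}{1-e^{-n\Delta}}\cdot\Big(\frac{-\Delta}{1-e^{n\Delta}}\Big)^{-1}=e^{n\Delta}.
\]
With $k=m/n$ we conclude that
\[
 I_n(\zeta)=\frac{\zeta^m}{n}\int_S(\alpha+\beta h_1)\,e^{(n-k)h_1+(n+k)h_2}
 =\frac{\zeta^m}{n}(n+k)\big((n-k)\alpha+\beta\big),
\]
and \eqref{e:poly} finishes the proof.
\end{proof}

\begin{lemma} \label{l:legs}
If $r\mid n$ and $1<r<n$, then $I_n(\zeta)=\zeta^m\,u_{n/r}(r\alpha,\beta)$.
\end{lemma}

\begin{proof}
Primes will denote objects on $Y':=Y_{n/r}$. Note that $n/r>1$, so Lemma~\ref{l:W} applies to $Y'$. Given a point $(C',x',f',g')$ of $Y'$, attach $r$ copies of $(C',x')$ to a contracted curve $(C_0,x,y)=(\PP^1,0,\infty)$ at the $r$-th roots of unity. Let $g$ be the rotation of $C_0$ with eigenvalue $\zeta$ on $L$. Extend it to the legs by using $g'$ at one step of the cycle and the identity at the other steps. This defines a morphism
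\[
 \gamma\colon Y'\longrightarrow Y_n(\zeta).
\]
Since $r<n$, all points of $Y_n(\zeta)$ are of type (b), so $\gamma$ is bijective on isomorphism classes of points. An automorphism of $(C,x,f)$ commuting with $g$ acts on $C_0$ by one of the $r$ powers of $g$. Those acting trivially on $C_0$ correspond, by restriction to one leg, to the automorphisms of $(C',x',f')$ commuting with $g'$. Hence $\gamma$ has degree $r$ on every component.

We have $\gamma^*h=h'$ and $\gamma^*\Ch(L)=\zeta$. To $\gamma^*D_{x,y}$ the automorphisms of $(C_0,x,y)$ contribute $-1$. Each leg contributes its own class $D'$, a trivial line for sliding its node along $C_0$, and $L'^{-1}$ for smoothing that node. Therefore $\gamma^*W$ is the sum of $r$ copies of
\[
 G:=D'+1+L'^{-1}=W'-L'+L'^{-1}.
\]
They are permuted cyclically by $g$, and $g^r$ acts on each as $g'$. So a Chern root $z$ of $G$ with eigenvalue $\lambda$ gives $r$ Chern roots $z$ of $\gamma^*W$, whose eigenvalues are the $r$-th roots of $\lambda$. Let $\Psi^r$ be the ring homomorphism multiplying $H^{2i}$ by $r^i$. By \eqref{e:cyclotomic},
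\[
 \gamma^*\Td(W)=r^{-\rk G^{g'}}\,\Psi^r\Td(G),
\]
where the power of $r$ accounts for the numerators $z$ of the roots with $\lambda=1$.

Since $g'$ acts nontrivially on $L'$, we have
\[
 G^{g'}=T_{Y'}-2,\qquad \Td(G)=\Td(W')\,\frac{\Ch(1-L'^{-1})}{\Ch(1-L')}=-\Ch(L'^{-1})\Td(W').
\]
On a component $Z\subset Y'$ of dimension $s$, the operation $\Psi^r$ multiplies integrals by $r^s$. The contribution of $\gamma(Z)$ to $I_n(\zeta)$ is therefore
\[
\begin{split}
 \frac{\zeta^m}{r}\int_Z(\alpha+\beta h')\,r^{2-s}\,\Psi^r\Td(G)
 &=\frac{\zeta^m}{r^s}\int_Z\Psi^r\big((r\alpha+\beta h')\Td(G)\big)\\
 &=-\zeta^m\int_Z(r\alpha+\beta h')\,\Ch(L'^{-1})\Td(W').
\end{split}
\]
The sum over all $Z$ is $\zeta^mu_{n/r}(r\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
Put $u_1(\alpha,\beta):=\alpha+\beta$. For $n>1$, substitute Lemmas~\ref{l:surface} and~\ref{l:legs} into \eqref{e:telescope}. For $n=1$ we have $Y_1=\PP^1$, $g=1$, $L=\OO(-2)$ and $D+3=T_{\PP^1}$, so
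\[
 c_1(m;\alpha,\beta)=\sum_{i=0}^m\big((1-2i)\alpha+\beta\big)=\alpha+\beta+m(\beta-m\alpha). \qedhere
\]
\end{proof}

\begin{example}
For $n=2$, the condition $c_2(-1;\alpha,\beta)=0$ gives $u_2=\frac{15}{8}\alpha+\frac34\beta$, and then $c_2(0;\alpha,\beta)=\frac{31}{8}\alpha+\frac74\beta$. With $\GW_1=2875$ and $\GW_2=4876875/8$, Proposition~\ref{p:reduction} yields
\[
\begin{split}
 \langle1\rangle_2&=\GW_2+\tfrac{31}{8}\GW_1=620750,\\
 \langle1-P\rangle_2&=2\GW_2+\tfrac74\GW_1=1224250 .
\end{split}
\]
These agree with the values computed from the $I$-function in \cite{GS}.
\end{example}

\end{document}
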